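\documentclass[a4paper, 12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gen}{\mathsf{G}}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}

\begin{document}

\title{Recurrence and the boundary effect\\ in competition processes with many species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a continuous time Markov chain formed by any finite number of linear birth-and-death processes with immigration and Lotka-Volterra competition. Competition may be one-sided, and no species is required to limit its own growth. When every two species interact in at least one direction, we classify the chain for all values of the rates: it is positive recurrent, null recurrent or transient according to the sign of a recursively defined growth rate. In the transient case one species escapes to infinity, the species it attacks oscillate between $0$ and $1$, and the others settle into a stationary regime. For an arbitrary interaction graph without loops we obtain a purely combinatorial classification, under a sharp bound on immigration.
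\end{abstract}

\section{The model and results}
Let $V=\{1,\dots,N\}$ be a set of species, and let $e_i$, $i\in V$, be the unit vectors. We study the continuous time Markov chain $X(t)\in\Z_+^V$ which jumps from $x$ to
\begin{align}
\label{rates}
\begin{split}
x+e_i &\quad\text{with rate}\quad \l_i+\a_ix_i,\\
x-e_i &\quad\text{with rate}\quad x_ig_i(x),\quad\text{where}\quad g_i(x)=\delta_i+\sum_{j\in V}a_{ij}x_j.
\end{split}
\end{align}
Throughout, $\l_i>0$, $\a_i>\delta_i\ge0$ and $a_{ij}\ge0$. We say that $j$ {\it attacks} $i$ if $a_{ij}>0$. This defines a directed graph on $V$, whose loops mark the {\it self-limiting} species.

The chain is a competition process in the sense of Reuter~\cite{Reuter} and Iglehart~\cite{Iglehart}. A one-dimensional birth-and-death process is classified by explicit series. In higher dimensions the cited papers give sufficient conditions, which cannot yield positive recurrence of~\eqref{rates} unless every species is self-limiting (see Section~\ref{appendix}). Self-limitation is also assumed in the recent existence theorems for stationary laws of two-species continuous-state models with immigration~\cite{JXXY}. The recurrence theorem for weakly reversible reaction networks~\cite{CC} does not apply either, since an attack on another species is irreversible.

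Shcherbakov and Volkov~\cite{SV} considered two species that attack each other and do not limit themselves. They proved that one species tends to infinity while the other oscillates between $0$ and $1$, and called this the boundary effect (see also~\cite{MS}). Popov, Shcherbakov and Volkov~\cite{PSV} proved competitive exclusion for any number of species, in a model with linear death rates, equal birth rates and no immigration.

With immigration and one-sided attacks, exclusion is only one of the possibilities. A dominant species may leave some of its enemies untouched, and its fate then depends on how these enemies fare against each other. Our aim is to decide, from the rates, whether the system is stable and which species escape if it is not.

For $U\subseteq V$, the {\it $U$-process} is the chain~\eqref{rates} formed by the species of $U$ alone. We call it positive recurrent, null recurrent or transient if the state $\one=(1,\dots,1)$ is so; Section~\ref{prelim} justifies this convention. Its stationary distribution, if there is one, is denoted by $\pi_U$. The $\emptyset$-process counts as positive recurrent. Vectors indexed by $U$ are extended by zeros when necessary, and $x_U$ is the restriction of $x$ to $U$.

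A {\it face} is a non-empty set $S\subseteq V$ such that $a_{ij}=0$ for all $i,j\in S$, including $i=j$. Let $B(S)$ be the set of species attacked by some member of $S$, and let $R(S)=V\setminus(S\cup B(S))$. The face is {\it ergodic} if the $R(S)$-process is positive recurrent. In this case define
$$
r_v(S)=\a_v-\pi_{R(S)}(g_v)=\a_v-\delta_v-\sum_{u\in R(S)}a_{vu}\,\pi_{R(S)}(x_u),\qquad v\in S,
$$
which may equal $-\infty$. An ergodic face is {\it attracting} if $r_v(S)>0$ for all $v\in S$. For such a face, $A_S$ is the event that
\begin{itemize}
\item $t^{-1}\log X_v(t)\to r_v(S)$ for all $v\in S$;
\item $\liminf_{t\to\infty}X_j(t)=0$ and $\limsup_{t\to\infty}X_j(t)=1$ for all $j\in B(S)$;
\item the fraction of $[0,t]$ that $X_{R(S)}$ spends at $y$ tends to $\pi_{R(S)}(y)$, for all $y$.
\end{itemize}
These events are disjoint for different faces. Our main result is the following.

\begin{theorem}
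\label{T1}
Assume that $a_{ij}+a_{ji}>0$ for all $i\ne j$. Put $r_v=r_v(\{v\})$ if $\{v\}$ is an ergodic face and $r_v=-\infty$ otherwise, and let $r^*=\max_vr_v$. Then $X(t)$ is
\begin{itemize}
\item positive recurrent if $r^*<0$;
\item null recurrent if $r^*=0$;
\item transient if $r^*>0$.
\end{itemize}
In the last case, for any initial state, one of the events $A_{\{v\}}$ with $r_v>0$ occurs almost surely, and each of them has positive probability.
\end{theorem}

The criterion is recursive, because the $R(\{v\})$-process has fewer species and satisfies the same assumption. Proposition~\ref{moments} below decides whether its stationary mean is finite. For two species that attack only each other, $R(\{v\})=\emptyset$, and we recover the Lotka-Volterra case of~\cite[Theorem 1]{SV}. On the other hand, three species in a rock-paper-scissors cycle form a positive recurrent chain for all rates, although each of them alone grows exponentially. With a fourth species all three regimes occur (Section~\ref{appendix}).

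The next theorem allows any interaction graph without loops. A face is a {\it semikernel} if it attacks every species that attacks it. Up to the direction of arrows, the notion is due to Neumann-Lara~\cite{NL}; semikernels are also the non-empty admissible sets of Dung~\cite{Dung}.

\begin{theorem}
\label{T2}
Assume that, for all $i\in V$, we have $a_{ii}=0$, $\delta_i>0$ and
\begin{equation}
\label{rare}
\sum_{j:\ a_{ij}>0,\ a_{ji}=0}\l_j\le\a_i-\delta_i.
\end{equation}
If there is no semikernel, then $X(t)$ is positive recurrent. Otherwise it is transient, and the attracting faces are exactly the semikernels that are maximal under inclusion. For any initial state, one of the corresponding events $A_S$ occurs almost surely, and each of them has positive probability.
\end{theorem}

The theorem becomes false if the right hand side of~\eqref{rare} is multiplied by any constant greater than one (Section~\ref{appendix}). Both theorems rest on a criterion that needs no structural assumption.

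\begin{theorem}
\label{T3}
If $S$ is an attracting face, then $\P_x(A_S)>0$ for all $x$, and $X(t)$ is transient. Further, suppose that there are weights $p_v>0$, $v\in V$, such that
\begin{equation}
\label{weights}
\sum_{v\in S}p_vr_v(S)<0
\end{equation}
for every ergodic face $S$ that is not attracting. If there are no attracting faces, then $X(t)$ is positive recurrent. Otherwise $\P_x(\bigcup_SA_S)=1$ for all $x$, where the union is over the attracting faces.
\end{theorem}

We do not classify the chain when both the graph and the rates are arbitrary, since the weights in Theorem~\ref{T3} need not exist. Nor do we treat the other types of interaction considered in~\cite{SV}.

As in~\cite{SV}, we show separately that the process can stay near the boundary (Lemmas~\ref{shadow} and~\ref{capture}) and that it gets there (Lemma~\ref{hit}). Ergodic faces and their drifts come from the theory of random walks in orthants of Malyshev and Menshikov; see~\cite{FMM}. Recursive criteria of a related kind are known for monotone queueing systems~\cite{BJL}. The weights~\eqref{weights} and the use of occupation measures come from persistence theory~\cite{Hofbauer,SBA,HN,Benaim}, where they describe populations close to extinction. We apply these ideas at infinity, where the rates are unbounded and a minority of bounded size can still kill at an unbounded rate.

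The case $r_v=0$ needs further work. There $\log X_v$ resembles a zero-mean random walk whose negative jumps may be heavy-tailed. If these jumps were barely integrable, the walk could climb so high that the species which finally destroys $v$ would be larger than $v$ was initially, and the process might escape through a succession of such takeovers. We exclude this by proving that a finite stationary mean forces a finite moment of higher order (Proposition~\ref{moments}).

\section{Proofs}
We write $\Gen$ for the generator, $|x|=\sum_ix_i$, and $\sigma$ for the hitting time of $\one$. The positive constants $C,c$ may change from line to line. Unless stated otherwise, they depend only on the parameters of the model.

\subsection{Preliminaries}
\label{prelim}
The process $1+|X(t)|$ is dominated by a Yule process of some rate $\b$, and so is each $1+X_i(t)$. Hence the chain is non-explosive, Dynkin's formula holds at bounded stopping times for functions of polynomial growth, and
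\begin{equation}
\label{yule}
\E_x\sup_{s\le t}(1+|X(s)|)^2\le 2e^{2\b t}(1+|x|)^2.
\end{equation}
Let $H(n)=\sum_{k=1}^n1/k$ and $\Phi(x)=\sum_iH(x_i)$. We have $\log n\le H(n)\le1+\log n$ for $n\ge1$, and
\begin{equation}
\label{GH}
\Gen H(x_i)=\frac{\l_i+\a_ix_i}{x_i+1}-g_i(x)1_{\{x_i>0\}}.
\end{equation}
In particular, $\Gen\Phi\le C$.

Let $\X_U$ be the set of states accessible from $\one$ for the $U$-process, and let $\X=\X_V$. If $g_i\equiv0$ for some $i$, then $X_i(t)\to\infty$ and all states are transient. Otherwise $\one$ is accessible from every state: first make all coordinates positive, then reduce each of them to $1$. In this case $\X$ is irreducible and contains all recurrent states. Therefore a stationary distribution exists if and only if $\one$ is positive recurrent, and then it is unique and has support $\X$. Note that adding individuals to a state of $\X$ gives a state of $\X$.

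Let $Y$ be a positive recurrent $U$-process started at $\one$. The times
$$
\tau_0=0,\qquad \tau_{k+1}=\inf\{t\ge\tau_k+1:Y(t)=\one\}
$$
cut its path into i.i.d.\ {\it cycles}, and $\E\int_0^{\tau_1}f(Y(t))\,dt=\pi_U(f)\,\E\tau_1$ for $f\ge0$. If $\pi_U(f)<\infty$, then also $\E_y\int_0^\sigma f(Y(t))\,dt<\infty$ for all $y\in\X_U$. For $\eps>0$, the probability that $1+|Y|$ exceeds $e^{\eps k}$ during the $k$-th cycle is at most $\P(\tau_1>\eps k/2\b)+Ce^{-\eps k/2}$, which is summable. Thus
\begin{equation}
\label{subexp}
\log(1+|Y(t)|)=o(t)\quad\text{a.s.}
\end{equation}

\subsection{Proof of Theorem~\ref{T3}}
Fix a face $S$, and write $B=B(S)$ and $R=R(S)$. Given a state $x$ with $x_B=0$, let $Y$ be the $R$-process started at $x_R$. For $v\in S$ put
\begin{gather*}
\Delta_v(t)=\int_0^t\big(\a_v-g_v(Y(s))\big)\,ds,\qquad \Gamma_v(t)=H(x_v)+\Delta_v(t),\\
I(t)=\sum_{v\in S}\Big(e^{-\Gamma_v(0)}+\int_0^t(1+|Y(s)|)e^{-\Gamma_v(s)}\,ds\Big).
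\end{gather*}
Differentiating $e^{-\Gamma_v}$ shows that
\begin{equation}
\label{supI}
\sup_{s\le t}e^{-\Gamma_v(s)}\le CI(t).
\end{equation}

\begin{lemma}
\label{shadow}
There are a coupling of $X$, started at $x$, with $Y$, and a random time $\zeta$ such that for $t<\zeta$
$$
X_R(t)=Y(t),\qquad |X_B(t)|\le1,\qquad |H(X_v(t))-\Gamma_v(t)|\le1\ \text{ for } v\in S.
$$
For any $T\in[0,\infty]$ determined by the path of $Y$,
$$
\P(\zeta\le T,\ \zeta<\infty\mid Y)+\P(T<\zeta,\ X_B(T)\ne0\mid Y)\le CI(T).
$$
If no species of $R$ attacks $S$, the lemma also holds without $Y$, that is, with the requirement $X_R=Y$ and the term $|Y(s)|$ in $I$ deleted.
\end{lemma}

\begin{proof}
No member of $S$ attacks $R$. Hence we can let $X_R$ copy the jumps of $Y$ until the first {\it extra death}, which occurs with rate $\sum_{i\in R}\sum_{j\in B}a_{ij}Y_iX_j$. After that the processes evolve independently. Let $\zeta$ be the first time when an extra death occurs, or $|X_B|=2$, or $|H(X_v)-\Gamma_v|>1$ for some $v\in S$.

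Condition on the whole path of $Y$. Up to time $\zeta$, the pair $(X_S,X_B)$ is then a time-inhomogeneous Markov chain with the rates~\eqref{rates} evaluated at $x_R=Y(t)$. By~\eqref{supI} we may assume that all $\Gamma_v$ exceed a large constant $\ell$ on $[0,T]$, since otherwise the bound is trivial. Then $X_v\ge e^{\Gamma_v-2}$ before $\zeta\wedge T$.

Let $j\in B$ be attacked by $v\in S$. An immigrant of species $j$ dies with rate at least $ce^{\Gamma_v}$, so for $t\le T$
$$
\P(X_j(t)=1,\ t<\zeta\mid Y)\le p(t):=\l_j\int_0^t\exp\Big(-c\int_s^te^{\Gamma_v(s')}\,ds'\Big)ds.
$$
Since $\Gamma_v'\le\a_v$, the function $q=pe^{\Gamma_v}$ satisfies $q'\le e^{\Gamma_v}(\l_j-cq/2)$ if $\ell$ is large. As $q(0)=0$, it is bounded by $2\l_j/c$. Therefore
\begin{equation}
\label{XB}
\P(X_B(t)\ne0,\ t<\zeta\mid Y)\le C\sum_{v\in S}e^{-\Gamma_v(t)}.
\end{equation}
Together with~\eqref{supI}, this bounds the second probability in the lemma. An extra death or a second individual in $B$ appears with rate at most $C(1+|Y|)1_{\{X_B\ne0\}}$. By~\eqref{XB}, the probability that one of them causes $\zeta\le T$ is at most $CI(T)$.

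Finally, by~\eqref{GH}, up to time $\zeta\wedge T$ we have
$$
H(X_v(t))-\Gamma_v(t)=M(t)+\int_0^t\Big(\frac{\l_v-\a_v}{X_v+1}-\sum_{j\in B}a_{vj}X_j\Big)ds,
$$
where $M$ is a martingale with $M(0)=0$ and
$$
\frac{d\langle M\rangle}{dt}=\frac{\l_v+\a_vX_v}{(X_v+1)^2}+\frac{g_v(X)}{X_v}\le C(1+|Y|)e^{-\Gamma_v}.
$$
By~\eqref{XB}, the expected total variation of the integral is at most $CI(T)$. Markov's and Doob's inequalities show that $|H(X_v)-\Gamma_v|$ reaches $1$ by time $\zeta\wedge T$ with probability at most $CI(T)$.

If $R$ does not attack $S$, then $X_R$ affects $(X_S,X_B)$ only by raising the death rates in $B$. We used only a lower bound on these rates, so the same proof works with no coupling.
\end{proof}

For an ergodic face $S$ define
$$
Z_S(L)=\{x:\ H(x_v)\ge L\text{ for }v\in S,\ x_B=0,\ x_R=\one\}.
$$
This set is accessible from every state. Indeed, we can add an individual of each species, remove all individuals of $B$, move $x_R$ to $\one$, and then add individuals of $S$.

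\begin{lemma}
\label{capture}
There is $L_0$ such that $\P_x(A_S)\ge1/2$ for every attracting face $S$ and all $x\in Z_S(L_0)$.
\end{lemma}

\begin{proof}
By the ergodic theorem, $\Delta_v(t)/t\to r_v(S)>0$ a.s. In view of~\eqref{subexp},
$$
J=\sum_{v\in S}\Big(1+\int_0^\infty(1+|Y(s)|)e^{-\Delta_v(s)}\,ds\Big)
$$
is a.s.\ finite, and its law is the same for all $x\in Z_S(L)$. Lemma~\ref{shadow} gives $\P(\zeta<\infty)\le\E\min(1,Ce^{-L}J)$, which is at most $1/2$ for large $L$. On $\{\zeta=\infty\}$ the first and third properties defining $A_S$ hold a.s. So does the second, because each $j\in B$ receives infinitely many immigrants while $X_j\le1$.
\end{proof}

\begin{lemma}
\label{hit}
Let $\mathcal A$ be a family of ergodic faces, and suppose that~\eqref{weights} holds for every ergodic face outside $\mathcal A$. Fix $L$, and let $\sigma_Z$ be the hitting time of $Z=\{\one\}\cup\bigcup_{S\in\mathcal A}Z_S(L)$. Then
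$$
\E_x\sigma_Z\le C(1+\Phi(x))\quad\text{for all }x,
$$
where $C$ may depend on $L$.
\end{lemma}

\begin{proof}
Otherwise there are states $x^{(n)}$ and finite times $t_n$ such that $m_n:=\E_{x^{(n)}}(\sigma_Z\wedge t_n)\ge n(1+\Phi(x^{(n)}))$. Define probability measures by
$$
\mu_n(f)=\frac1{m_n}\E_{x^{(n)}}\int_0^{\sigma_Z\wedge t_n}f(X(t))\,dt.
$$
Along a subsequence they converge weakly to a probability measure $\mu$ on the compact space $(\Z_+\cup\{\infty\})^V$. By Dynkin's formula,
\begin{equation}
\label{dynkin}
\mu_n(\Gen f)\to0\ \text{ if $f$ is bounded},\qquad
\liminf_n\mu_n(\Gen f)\ge0\ \text{ if } 0\le f\le\Phi.
\end{equation}

{\it Step 1: the support of $\mu$.} For an integer $M\ge0$ let $f_{v,M}(x)=(H(x_v)-H(M))^+$. The function
$$
\Gen f_{v,M}(x)=\frac{\l_v+\a_vx_v}{x_v+1}1_{\{x_v\ge M\}}-g_v(x)1_{\{x_v>M\}}
$$
is bounded above and extends continuously to the compact space, with values in $[-\infty,\infty)$. Hence~\eqref{dynkin} gives $\mu(\Gen f_{v,M})\ge0$. For $M=0$ this shows that $g_v1_{\{x_v>0\}}$ is $\mu$-integrable. Thus, $\mu$-a.e., a species attacked by an infinite coordinate is zero. In other words, the infinite coordinates form a set $S$ that is a face or is empty, and $x_{B(S)}=0$. Letting $M\to\infty$, we also obtain by dominated convergence
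\begin{equation}
\label{growth}
\mu\big((\a_v-g_v)1_{\{x_v=\infty\}}\big)\ge0,\qquad v\in V.
\end{equation}

{\it Step 2: stationarity.} Let $S$ be a face, or let $S=B=\emptyset$ and $R=V$. For $y\in\Z_+^R$ put $\mu_S(y)=\mu(x_S\equiv\infty,\ x_B=0,\ x_R=y)$, and let $q(\cdot,\cdot)$ be the rate matrix of the $R$-process. Fix $y$ and $\eps>0$, and consider
$$
\phi(x)=\prod_{v\in S}\min\big(1,\eps f_{v,M}(x)\big),\qquad f(x)=\phi(x)1_{\{x_R=y,\ |x_B|\le1\}}.
$$
Suppose that $x_R=y$ and $|x_B|\le1$. Only the following jumps can decrease $f$: jumps in $R$, with total rate at most $-q(y,y)+C|x_B|$; the appearance of a second individual in $B$, with rate at most $C|x_B|$; and a death of some $v\in S$, which has rate at most $Cx_v$ and decreases $\phi$ by at most $\eps/x_v$. Here $C$ depends on $y$ but not on $\eps$ or $M$. At all other states $f=0$. Consequently, for every $x$,
$$
\Gen f(x)\ge\phi(x)1_{\{x_B=0\}}\,q(x_R,y)-C\phi(x)1_{\{|x_B|=1\}}-C\eps.
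$$
The right hand side extends to a bounded continuous function on the compact space, so its $\mu$-integral is non-positive by~\eqref{dynkin}. As $M\to\infty$, we have $\phi\to1_{\{x_S\equiv\infty\}}$, and the integral of the second term vanishes by Step 1. Letting $\eps\to0$ gives $\sum_{y'}\mu_S(y')q(y',y)\le0$ for all $y$.

Such a measure is subinvariant for the minimal transition function (see~\cite[Chapter 5]{Anderson}). It is finite and the $R$-process is non-explosive, so it is invariant. Therefore either $\mu_S=0$, or the $R$-process is positive recurrent and $\mu_S=w_S\pi_R$, where $w_S$ is the mass of $\mu_S$.

{\it Step 3: the contradiction.} The closure of $Z$ in the compact space is open and has $\mu_n$-measure zero, so it has $\mu$-measure zero. Since $\pi_R(\one)>0$, it follows that $\mu_S=0$ for $S=\emptyset$ and for $S\in\mathcal A$. Thus $\sum_Sw_S=1$, where $S$ runs over the ergodic faces outside $\mathcal A$. Multiplying~\eqref{growth} by $p_v$ and summing gives $\sum_Sw_S\sum_{v\in S}p_vr_v(S)\ge0$. This contradicts~\eqref{weights}.
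\end{proof}

We can now prove the theorem. If $S$ is attracting, then $\P_x(A_S)>0$ for all $x$ by Lemma~\ref{capture} and the accessibility of $Z_S(L_0)$. Hence no state is recurrent.

Assume~\eqref{weights}, and apply Lemma~\ref{hit} with $L=L_0$ and $\mathcal A$ the family of attracting faces. If $\mathcal A$ is empty, then
\begin{equation}
\label{logtime}
\E_x\sigma\le C(1+\Phi(x))\quad\text{for all }x,
\end{equation}
and the chain is positive recurrent. Otherwise let $A=\bigcup_{S\in\mathcal A}A_S$. This event is shift invariant, $\P_x(A)$ is bounded away from zero on $Z$, and $Z$ is hit a.s. So $\inf_x\P_x(A)>0$. By L\'evy's zero-one law $\P_{X(t)}(A)\to1_A$ a.s., whence $\P_x(A)=1$. Theorem~\ref{T3} is proved.

\subsection{Proof of Theorem~\ref{T2}}
The assumptions of the theorem are inherited by every $U$-process.

\begin{lemma}
\label{infmean}
Under these assumptions, if the $U$-process is positive recurrent, then $\pi_U(x_u)=\infty$ for every $u\in U$.
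\end{lemma}

\begin{proof}
We may take $U=V$. Let $Q$ be the set of attackers of $u$ that $u$ does not attack, and put $\gamma=\a_u-\delta_u$. Start from $x=ne_u$, which lies in $\X$ because all $\delta_i$ are positive. The first immigrant of $Q$ arrives after an independent exponential time, whose rate is at most $\gamma$ by~\eqref{rare}. Until then $X$ evolves as the $(V\setminus Q)$-process, in which $u$ attacks all its attackers.

Apply the last part of Lemma~\ref{shadow} to that process, with $S=\{u\}$ and $\Delta_u(t)=\gamma t$. For large $n$ it shows that, with probability at least $1/2$, the $u$-th component is at least $2e^{\gamma t}$ at all times $t$. Hence
$$
\E_x\int_0^\sigma X_u(t)\,dt\ge\int_0^\infty e^{-\gamma t}e^{\gamma t}\,dt=\infty,
$$
and so $\pi_V(x_u)=\infty$.
\end{proof}

Let $S$ be an ergodic face. If it is a semikernel, then $R(S)$ does not attack it, and $r_v(S)=\a_v-\delta_v>0$ for all $v\in S$. If it is not, then some $v\in S$ has an attacker in $R(S)$, and $r_v(S)=-\infty$ by Lemma~\ref{infmean}. Thus Theorem~\ref{T3} applies with $p_v=1$, and the attracting faces are the ergodic semikernels.

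We finish by induction on $N$. By the induction hypothesis, a semikernel $S$ is ergodic if and only if the subgraph induced by $R(S)$ has no semikernel. If $S'$ is a semikernel of this subgraph, then $S\cup S'$ is a face. It is a semikernel, since an attacker of $S'$ lies in $B(S)$ or in $R(S)$. Conversely, if $S''\supsetneq S$ is a semikernel, then $S''\setminus S$ is a semikernel of the subgraph, because $S$ attacks nothing in $R(S)$. So the ergodic semikernels are the maximal ones. Every semikernel is contained in a maximal one, and Theorem~\ref{T2} is proved.

\subsection{Proof of Theorem~\ref{T1}}
Assume now that every two species interact. Then each face is a singleton $\{v\}$, and we drop the index $v$ from $\Delta_v$ and $\Gamma_v$. Every species of $R=R(\{v\})$ attacks $v$, so
\begin{equation}
\label{coercive}
1+|y|\le C(1+g_v(y)),\qquad y\in\Z_+^R.
\end{equation}
Since $(1+g_v(Y))e^{-\Gamma}=(1+\a_v)e^{-\Gamma}+(e^{-\Gamma})'$, it follows that
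\begin{equation}
\label{Ibound}
I(T)\le C(1+T)\max_{t\le T}e^{-\Gamma(t)}.
\end{equation}

By Theorem~\ref{T3}, the chain is transient if $r^*>0$. If $r^*<0$, it is positive recurrent and~\eqref{logtime} holds. It remains to handle the {\it critical} species, those with $r_v=0$.

Let $v$ be critical. Then $R\ne\emptyset$ because $\a_v>\delta_v$, and $\pi_R(|y|)<\infty$ by~\eqref{coercive}. If $Y(0)=\one$, then $W_n=\Delta(\tau_n)$ is a zero-mean random walk. Its increments are not constant, since $Y$ can spend an arbitrarily long time at a state with large $g_v$. We use the following facts, proved in Section~\ref{appendix}.

\begin{lemma}
\label{walk}
Let $W_n$ be a random walk with $W_0=0$ and non-constant zero-mean increments. For $s\ge1$ let $\nu_s=\min\{n:W_n<-s\}$. Then, with $C$ depending on the law of $W_1$:
\begin{itemize}
\item[(a)] $\E\,\#\{n<\nu_s:W_n\le s\}\le Cs^2$;
\item[(b)] if $\E|W_1|^{1+\eps}<\infty$ with $0<\eps<1$, then $\P(\nu_s>n)\le Csn^{-\eps/3}$.
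\end{itemize}
\end{lemma}

\subsubsection{A critical species rules out positive recurrence}

\begin{lemma}
\label{notpos}
If some species $v$ is critical, then $X(t)$ is not positive recurrent.
\end{lemma}

\begin{proof}
Choose $K\ge N$ such that $g_v(y)>\a_v$ whenever $|y|\ge K$. Put
$$
F=\{y\in\X_R:|y|\le K\},\qquad D(L)=\{x:\ H(x_v)\ge L,\ x_B=0,\ x_R\in F\},
$$
and $u(L)=\inf_{x\in D(L)}\E_x\sigma$. The set $D(L)$ is accessible from $\one$, so it suffices to show that $u(L)=\infty$ for large $L$.

Fix $M>0$. For each starting point in $F$ we have $\Delta(t)/t\to0$ a.s. Hence, uniformly over $x\in D(L)$, the probability that $\Gamma\ge L/2$ on $[0,ML]$ tends to one as $L\to\infty$. By Lemma~\ref{shadow} and~\eqref{Ibound}, so does $\P_x(\sigma>ML)$. Therefore
\begin{equation}
\label{superlinear}
u(L)/L\to\infty.
\end{equation}

Next we show that, for large $L$,
\begin{equation}
\label{doubling}
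u(L)\ge\tfrac12\big(1-CL^{-1/2}\big)u(2L).
\end{equation}
Let $x\in D(L)\setminus D(2L)$, and let $T$ be the exit time of $\Gamma$ from $(\sqrt L,2L+1)$. The expected time for $Y$ to reach $\one$ is bounded on $F$. By Lemma~\ref{walk}(a), the expected number of subsequent cycles that start before $T$ is at most $CL^2$. Wald's identity gives $\E T\le CL^2$.

For $y\in\X_R$ let $h(y)$ be the expected value of $\Delta$ at the time when $Y$, started at $y$, hits $\one$. It is finite, and $h\le\max_Fh$ because $\Delta$ decreases outside $F$. A first step analysis, together with $r_v=0$ at the state $\one$, shows that the generator of $Y$ maps $h$ to $g_v-\a_v$. Thus $\Gamma+h(Y)$ is a local martingale, and it is bounded above on $[0,T]$. By optional stopping and Fatou's lemma,
$$
L+\min_Fh\le\sqrt L+(2L+1)\,\P(\Gamma(T)=2L+1)+\max_Fh.
$$
So $\P(\Gamma(T)=2L+1)\ge\frac12(1-CL^{-1/2})$. On this event $\Gamma$ increases just before $T$, whence $|Y(T-)|<K$ and $Y(T)\in F$.

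By Lemma~\ref{shadow} and~\eqref{Ibound}, the probability that $\zeta\le T$ or $X_B(T)\ne0$ is at most $CL^2e^{-\sqrt L}$. Hence $X$ reaches $D(2L)$ before $\one$ with probability at least $\frac12(1-CL^{-1/2})$. The strong Markov property gives~\eqref{doubling}.

Iterating~\eqref{doubling}, we obtain for large $L$
$$
\frac{u(L)}L\ge\frac{u(2^nL)}{2^nL}\prod_{k\ge0}\big(1-C(2^kL)^{-1/2}\big).
$$
The product is positive, so $u(L)=\infty$ by~\eqref{superlinear}.
\end{proof}

We now know that the chain is positive recurrent if and only if $r^*<0$. In particular, positive recurrence implies~\eqref{logtime}. The same holds for every $U$-process.

\subsubsection{A finite mean implies a higher moment}
For a face $\{v\}$, ergodic or not, define
$$
D_v=\{x_R:\ x\in\X,\ x_B=0\},\qquad \kappa_v(t)=\sup_{y\in D_v}\E_ye^{\Delta(t)}.
$$
The process $Y$ cannot leave $D_v$, since each of its jumps is also possible for $X$.

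\begin{prop}
\label{moments}
Assume that every two species interact. The following are equivalent:
\begin{itemize}
\item[(a)] $X(t)$ is positive recurrent and $\pi_V(|x|)<\infty$;
\item[(b)] $\kappa_v(t)\to0$ as $t\to\infty$ for every face $\{v\}$;
\item[(c)] $\E_\one\big(\int_0^{\tau_1}(1+|X(t)|)\,dt\big)^{1+\eps}<\infty$ for some $\eps>0$, where $\tau_1$ is the first time $t\ge1$ with $X(t)=\one$.
\end{itemize}
\end{prop}

\begin{proof}
Clearly (c) implies (a).

{\it (a) implies (b).} Fix a face $\{v\}$ and put
$$
J(t)=\int_0^t(1+|Y(s)|)e^{-\Delta(s)}\,ds,\qquad s_k=\inf\{t:J(t)=k\},\quad k>0.
$$
Given $y\in D_v$ and a large $K$, let $x$ be the state with $x_v=\lceil C_1K\rceil$, $x_B=0$ and $x_R=y$. It belongs to $\X$, and $I(s_K)\le2/C_1$. Choose the constant $C_1$ large. By~\eqref{supI} and Lemma~\ref{shadow}, with conditional probability at least $1/2$ given $Y$, we have $X_v\ge\max(2,e^{\Delta})$ on $[0,s_K)$, and hence $\sigma\ge s_K$. Using~\eqref{logtime} and (a), we get
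\begin{equation}
\label{sK}
\E_ys_K\le2\E_x\sigma\le C_y\log K,\qquad
\E_y\int_0^{s_K}e^{\Delta}\,dt\le2\E_x\int_0^\sigma X_v\,dt<\infty,
\end{equation}
where $C_y$ depends on $y$ but not on $K$.

Note that $e^{-\Delta(s_K)}\le1+CK$. The substitution $k=J(t)$ and~\eqref{coercive} give
\begin{align*}
\int_0^K\E_ye^{\Delta(s_k)}\,dk&=\E_y\int_0^{s_K}(1+|Y|)\,dt\\
&\le C\,\E_y\big[(1+\a_v)s_K-\Delta(s_K)\big]\le C_y\log K.
\end{align*}
Taking $K$ large, we find $k(y)\in(0,K]$ with $\E_ye^{\Delta(s_{k(y)})}\le1/2$.

The set $F=\{y\in D_v:g_v(y)<\a_v+1\}$ is finite, and $\Delta'\le-1$ while $Y\notin F$. Define a stopping time $\eta$ as follows: wait until $Y$ enters $F$, at $y'$ say, and then wait for the time $s_{k(y')}$ of the shifted path. By~\eqref{sK} and the finiteness of $F$, for all $y\in D_v$
$$
\E_y\big[e^{\Delta(\eta)};\ \eta<\infty\big]\le\tfrac12,\qquad \E_y\int_0^\eta e^{\Delta}\,dt\le C.
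$$
Repeat this construction. The resulting times do not accumulate, since $Y$ is locally bounded and $\min_Fk>0$. Summing a geometric series, we obtain
$$
\sup_{y\in D_v}\int_0^\infty\E_ye^{\Delta(t)}\,dt<\infty.
$$
We conclude by Datko's argument from semigroup theory. Since $\Delta'\le\a_v$, we have $e^{\Delta(t)}\le e^{\a_v}\int_{t-1}^te^{\Delta(s)}\,ds$ for $t\ge1$, so $\kappa_v$ is bounded. By the Markov property,
$$
t\,\E_ye^{\Delta(t)}\le\int_0^t\E_ye^{\Delta(s)}\,\kappa_v(t-s)\,ds\le C,
$$
which proves (b).

{\it (b) implies (c).} Under (b) no $g_i$ vanishes identically, so $\X$ is irreducible. Fix $t\ge1$, and let $x\in\X$ with $n=|x|\to\infty$. If $v$ is self-limiting, then $m(s)=\E_xX_v(s)$ satisfies $m'\le\l_v+\a_vm-a_{vv}m^2$, so $m(t)$ is bounded uniformly in $x$. For any other $v$ we claim that
\begin{equation}
\label{contract}
\E_xX_v(t)\le Cn\sup_{s\ge t-1}\kappa_v(s)+o(n),
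\end{equation}
with $C$ independent of $t$.

By~\eqref{yule}, an event of probability $o(1)$ contributes $o(n)$ to the left hand side. Let $G$ be the event that $X_v\le e\sqrt n$ at some time in $[0,t]$. By the strong Markov property and domination by a Yule process, $G$ contributes $O(\sqrt n)$.

Let $\theta$ be the first time when $X_B=0$ or $X_v\le\sqrt n$. Before $\theta$, formula~\eqref{GH} gives $\Gen\sum_{j\in B}H(x_j)\le C-c\sqrt n$. Hence $\E\theta\le Cn^{-1/2}\log n$ and $\P(\theta>1)\to0$.

If $\theta\le1$ and $X_v(\theta)>\sqrt n$, apply Lemma~\ref{shadow} from the state $X(\theta)$, noting that $X_R(\theta)\in D_v$. Let $T$ be the minimum of $t-\theta$ and the first time when $\Gamma\le\frac12\log n$. By~\eqref{Ibound}, $\zeta>T$ with probability $1-o(1)$. In that case either $G$ occurs, or $T=t-\theta$ and $X_v(t)\le e^2X_v(\theta)e^{\Delta(t-\theta)}$. Since $\E[X_v(\theta);\theta\le1]\le Cn$, the claim follows.

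Write $\psi(x)=1+|x|$. By~\eqref{contract} and (b), we can fix $t\ge1$ such that $\E_x\psi(X(t))\le\psi(x)/3$ for all but finitely many $x\in\X$. H\"older's inequality gives $\E\psi^{1+\eps}\le(\E\psi)^{1-\eps}(\E\psi^2)^\eps$. So, by~\eqref{yule}, for small $\eps>0$ and the same $x$,
$$
\E_x\psi(X(t))^{1+\eps}\le\tfrac12\psi(x)^{1+\eps}.
$$
This is a geometric drift condition for the irreducible chain $X(kt)$, $k\ge0$. It implies (see~\cite[Section 15.2]{MT}) that the return time $\nu$ of this chain to $\one$ satisfies
$$
\E_\one\sum_{k<\nu}\rho^k\psi(X(kt))^{1+\eps}<\infty\quad\text{for some }\rho>1.
$$
As $\tau_1\le\nu t$, Minkowski's inequality and~\eqref{yule} yield
$$
\Big\|\int_0^{\tau_1}\psi(X(s))\,ds\Big\|_{1+\eps}\le C\sum_{k\ge0}\Big(\E_\one\big[\psi(X(kt))^{1+\eps};\ k<\nu\big]\Big)^{1/(1+\eps)}<\infty.
$$
This proves (c).
\end{proof}

\subsubsection{End of the proof}

\begin{lemma}
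\label{descent}
Let $v$ be critical, let $x\in Z_{\{v\}}(0)$, and suppose that $L=H(x_v)$ is large. With probability at least $1-C/L$, the chain started at $x$ visits the set $\{\Phi\le2\sqrt L\}$.
\end{lemma}

\begin{proof}
The $R$-process satisfies condition (a) of Proposition~\ref{moments}. By (c), the walk $W_n=\Delta(\tau_n)$ has $\E|W_1|^{1+\eps}<\infty$ for some $\eps\in(0,1)$. Let $n=\lceil L^{6/\eps}\rceil$, and let $T$ be the first time when $\Gamma=\sqrt L$. Lemma~\ref{walk}(b) gives
$$
\P(T>\tau_n)\le\P(\nu_L>n)\le C/L.
$$
The length of a cycle and the number of upward jumps in it have finite means. Hence, with probability at least $1-C/L$,
$$
T\le\tau_n\le nL\quad\text{and}\quad\max_{t\le\tau_n}|Y(t)|\le N+nL.
$$
On this event $I(T)\le C(1+nL)e^{-\sqrt L}\le C/L$ by~\eqref{Ibound}. If in addition $\zeta>T$, then $\Phi(X(T))\le\sqrt L+C\log L\le2\sqrt L$. Lemma~\ref{shadow} completes the proof.
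\end{proof}

Let $Z^+$ be the union of the sets $Z_{\{v\}}(L_0)$ with $r_v>0$. Apply Lemma~\ref{hit} with $\mathcal A=\{\{v\}:r_v\ge0\}$, $L=L_0$ and $p_v=1$. Since $\Gen\Phi\le C$, it gives
$$
\E_x\Phi(X(\sigma_Z))\le C(1+\Phi(x)).
$$
Now let $L$ be large and $\Phi(x)\le L$. With probability at least $1-CL^{-1/2}$ we have $\Phi(X(\sigma_Z))\le L^{3/2}$. Suppose that $X(\sigma_Z)$ then lies neither in $Z^+$ nor in $\{\Phi\le L/2\}$. It must lie in $Z_{\{v\}}(L_0)$ for a critical $v$, with $L/3\le H(X_v)\le L^{3/2}$. By Lemma~\ref{descent}, the chain goes on to visit $\{\Phi\le2L^{3/4}\}\subseteq\{\Phi\le L/2\}$ with probability at least $1-C/L$.

Thus, from any state in $\{\Phi\le L\}$, the chain visits $Z^+\cup\{\Phi\le L/2\}$ with probability at least $1-CL^{-1/2}$. Use this for $L=2^kL_1$, where $L_1$ is so large that $\sum_kC(2^kL_1)^{-1/2}\le1/2$. It follows that, from every state, the chain visits $Z^+\cup\{\Phi\le L_1\}$ with probability at least $1/2$. Note that $\{\Phi\le L_1\}$ is a finite set.

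If $r^*=0$, then $Z^+$ is empty, and this finite set is a.s.\ visited at arbitrarily large times. So the chain is recurrent, and it is null recurrent by Lemma~\ref{notpos}.

If $r^*>0$, let $A$ be the union of the events $A_{\{v\}}$ with $r_v>0$. Each of them has positive probability from every state. By Lemma~\ref{capture}, $\P_x(A)$ is therefore bounded away from zero on $Z^+\cup\{\Phi\le L_1\}$, and hence on the whole state space. L\'evy's zero-one law gives $\P_x(A)=1$. Theorem~\ref{T1} is proved.

\section{Appendix}
\label{appendix}
This section compares our results with those of~\cite{Reuter,Iglehart}, works out two examples, and proves Lemma~\ref{walk}.

Let $b_k$ be the largest total birth rate and $d_k$ the smallest total death rate on $\{|x|=k\}$. The condition for positive recurrence in~\cite{Reuter}, extended to all dimensions in~\cite{Iglehart}, is the convergence of $\sum_kb_1\cdots b_{k-1}/(d_1\cdots d_k)$. If $a_{ii}=0$ for some $i$, then the state $ke_i$ shows that $b_k\ge\a_ik$ and $d_k\le\delta_ik$, so the condition fails.

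\medskip\noindent
{\it Rock-paper-scissors.} Let $N=3$, and let the only attacks be $1\to2\to3\to1$. For each $v$ we have $R(\{v\})=\{w\}$, where $w$ is the attacker of $v$. The $\{w\}$-process is transient. So $r^*=-\infty$, and the chain is positive recurrent for all rates.

The supremum defining $\kappa_v$ is attained at $y=0$. Immigrants of $w$ arrive as a Poisson process, so
$$
\kappa_v(t)=\exp\Big((\a_v-\delta_v)t-\l_w\int_0^t(1-q(s))\,ds\Big),\qquad q(s)=\E e^{-a_{vw}\int_0^s\xi(s')\,ds'},
$$
where $\xi$ is the size of the family of one immigrant. The limit of $q$ is at most the extinction probability $\delta_w/\a_w$. By Proposition~\ref{moments}, the stationary mean is finite if
\begin{equation}
\label{rps}
\l_w(1-\delta_w/\a_w)>\a_v-\delta_v\quad\text{for all three attacks } w\to v.
\end{equation}
When all $\delta_i=0$, this condition is also necessary, since $\kappa_v(t)\ge e^{(\a_v-\l_w)t}$.

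\medskip\noindent
{\it A fourth species.} Assume~\eqref{rps}, and add a species $4$ that is attacked by the other three and attacks none. Then
$$
r^*=r_4=\a_4-\delta_4-\sum_{j=1}^3a_{4j}\,\pi_{\{1,2,3\}}(x_j).
$$
The sum is finite, positive and independent of $\a_4$. As $\a_4$ increases, the chain is first positive recurrent, then null recurrent at a single value, and then transient. In the transient regime species $4$ escapes to infinity while its three attackers remain in equilibrium.

This graph has no semikernel. Take $\a_j=1$ and $\l_j=1+\eps$ for $j\le3$, all $\delta_j$ positive and small, and $\a_4$ large. Then~\eqref{rps} holds and the chain is transient, although~\eqref{rare} fails only by a factor arbitrarily close to one. So the bound in Theorem~\ref{T2} is sharp.

\begin{proof}[Proof of Lemma~\ref{walk}]
Let $\nu=\min\{n:W_n<0\}$. By the duality lemma~\cite[Section XII.2]{Feller}, $\sum_n\P(W_n\in\cdot\,,\ n<\nu)$ is the renewal measure of the weak ascending ladder heights. It therefore gives mass at most $C$ to every unit interval.

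Cut the walk at its strict descending ladder epochs into i.i.d.\ pieces, and let $m$ be the number of pieces up to time $\nu_s$. Then $m$ is a stopping time for the sequence of pieces, and $\E m\le Cs$ by renewal theory. Each of these pieces starts at a level at least $-s$, so its expected number of steps at levels not exceeding $s$ is at most $Cs$. Wald's identity gives (a).

For $b\ge1$ let $\nu'=\nu\wedge\min\{n:W_n>b\}$, so that $\E\nu'\le Cb$. Wald's identity gives $\E W_{\nu'}=0$. Hence
$$
b\,\P(\nu'<\nu)\le\E\big[|W_\nu|;\ \nu'=\nu\big]\le C\sum_{0\le k\le b}\E(|W_1|-k)^+\le Cb^{1-\eps}.
$$
Thus $\P(\nu>n)\le Cb^{-\eps}+Cb/n$. Taking $b=\sqrt n$ gives $\P(\nu>n)\le Cn^{-\eps/2}$, so $\E\nu^{\eps/3}<\infty$. By subadditivity of $z^{\eps/3}$ and Wald's identity, $\E\nu_s^{\eps/3}\le\E m\,\E\nu^{\eps/3}\le Cs$. Markov's inequality gives (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Anderson} Anderson, W. J. (1991). Continuous-Time Markov Chains: An Applications-Oriented Approach. Springer.

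\bibitem{Benaim} Bena\"{\i}m, M. (2018). Stochastic persistence. arXiv:1806.08450.

\bibitem{BJL} Borst, S., Jonckheere, M. and Leskel\"a, L. (2008). Stability of parallel queueing systems with coupled service rates. {\it Discrete Event Dyn.\ Syst.}~{\bf 18}, pp.~447--472.

\bibitem{CC} Cappelletti, D. and Cuniberti, G. (2026). Positive recurrence of weakly reversible stochastic reaction networks with mass-action kinetics. arXiv:2611.32819.

\bibitem{Dung} Dung, P. M. (1995). On the acceptability of arguments and its fundamental role in nonmonotonic reasoning, logic programming and $n$-person games. {\it Artificial Intelligence}~{\bf 77}, pp.~321--357.

\bibitem{FMM} Fayolle, G., Malyshev, V. A. and Menshikov, M. V. (1995). Topics in the Constructive Theory of Countable Markov Chains. Cambridge University Press.

\bibitem{Feller} Feller, W. (1971). An Introduction to Probability Theory and Its Applications, Vol.~II, 2nd edition. Wiley.

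\bibitem{HN} Hening, A. and Nguyen, D. H. (2018). Coexistence and extinction for stochastic Kolmogorov systems. {\it Ann.\ Appl.\ Probab.}~{\bf 28}, pp.~1893--1942.

\bibitem{Hofbauer} Hofbauer, J. (1981). A general cooperation theorem for hypercycles. {\it Monatsh.\ Math.}~{\bf 91}, pp.~233--240.

\bibitem{Iglehart} Iglehart, D. L. (1964). Multivariate competition processes. {\it Ann.\ Math.\ Statist.}~{\bf 35}, pp.~350--361.

\bibitem{JXXY} Ji, L., Xiong, J., Xu, W. and Yang, X. (2026). Invariant measures for interacting continuous-state population models. arXiv:2610.15352.

\bibitem{MS} Menshikov, M. and Shcherbakov, V. (2018). Long term behaviour of two interacting birth-and-death processes. {\it Markov Process.\ Related Fields}~{\bf 24}, pp.~85--106.

\bibitem{MT} Meyn, S. and Tweedie, R. L. (2009). Markov Chains and Stochastic Stability, 2nd edition. Cambridge University Press.

\bibitem{NL} Neumann-Lara, V. (1971). Semin\'ucleos de una digr\'afica. {\it An.\ Inst.\ Mat.\ Univ.\ Nac.\ Aut\'onoma M\'exico}~{\bf 11}, pp.~55--62.

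\bibitem{PSV} Popov, S., Shcherbakov, V. and Volkov, S. (2022). Linear competition processes and generalized P\'olya urns with removals. {\it Stochastic Process.\ Appl.}~{\bf 144}, pp.~125--152.

\bibitem{Reuter} Reuter, G. E. H. (1961). Competition processes. In: Proceedings of the Fourth Berkeley Symposium on Mathematical Statistics and Probability, Vol.~II. University of California Press.

\bibitem{SBA} Schreiber, S. J., Bena\"{\i}m, M. and Atchad\'e, K. A. S. (2011). Persistence in fluctuating environments. {\it J.\ Math.\ Biol.}~{\bf 62}, pp.~655--683.

\bibitem{SV} Shcherbakov, V. and Volkov, S. (2019). Boundary effect in competition processes. {\it J.\ Appl.\ Probab.}~{\bf 56}, pp.~750--768.
\end{thebibliography}
\end{document}
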